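\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pp}{\mathbf p}
\newcommand{\YY}{\mathbf Y}
\newcommand{\yy}{\mathbf y}
\newcommand{\mM}{\mathcal M}
\newcommand{\mF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\bigskip}

\title{A Short Proof of the Identifiability of\\ Diagnostic Classification Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the identifiability theorem of Fang, Liu, and Ying for diagnostic classification models. The theorem states that the item response probabilities and the (positive) class proportions are determined, up to class labels, whenever three disjoint sets of items have $T$-matrices of full column rank. The proof solves one linear system, sums out one set of responses, and compares coefficients. It needs neither Kruskal's theorem, nor eigenvectors, nor a description of the rank-one matrices in a subspace. It also shows that the third set of items only has to distinguish the classes. We deduce the other identifiability theorems of Fang, Liu, and Ying, and obtain their result on the partial information structure without likelihood asymptotics.
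\end{abstract}

\section{Introduction}

Diagnostic classification models (DCMs) explain the responses to a test or questionnaire by a small number of discrete attributes, such as skills or disorders. The DINA model \cite{Junker} is a familiar example, and many others are described in \cite{Rupp}. Since the attributes are never observed, one must know that the response distribution determines the parameters before interpreting a fitted model.

Fang, Liu, and Ying \cite{FLY} gave sufficient conditions that do not depend on the parameterization. Their central result, Theorem 3 of \cite{FLY}, requires positive class proportions and three disjoint sets of items, on each of which the class-conditional response distributions are linearly independent. Their other identifiability theorems verify this condition in particular settings. Like Allman, Matias, and Rhodes \cite{Allman}, they obtain uniqueness from Kruskal's theorem on three-way arrays \cite{Kruskal}.

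The aim of this paper is to prove the same results with as little machinery as possible. Kruskal's theorem now has several proofs \cite{Landsberg, Rhodes, LP, BL, BSS}, but the case needed here is older and easier, so the appropriate comparison is with the direct arguments for that case. We know of two. One diagonalizes slices of the array simultaneously \cite{Anderson, Harshman, Leurgans, Rhodes}. The other determines which combinations of slices have rank one; compare \cite{JS}. Both are reviewed in Section \ref{SecDis}.

Our argument replaces these steps by a marginalization. Suppose that two models give the same response distribution. The first set of items lets us write each true class, as seen on the other two sets, as a linear combination of the competing classes. Summing out the third set gives a second identity \emph{with the same coefficients}. Comparing the two shows that a coefficient can be nonzero only if the two classes it links agree on the third set. The coefficients therefore form a permutation matrix. The full proof is the text around \eqref{same}--\eqref{compare}.

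The paper proceeds as follows. Section \ref{SecPre} introduces the models and the notion of identifiability. Section \ref{SecId} states the results, of which Theorem \ref{ThmGeneral} is the main one. Section \ref{SecDis} compares the proof with earlier ones. All proofs are given in the appendix, and none relies on a cited result.

\section{Preliminaries}\label{SecPre}

\subsection{Latent class models and diagnostic classification models}

A subject gives responses $\YY=(Y^1,\dots,Y^J)$ to $J$ items, where $Y^j\in\{1,\dots,k_j\}$. The subject belongs to an unobserved class $\alpha\in\mM=\{1,\dots,M\}$ with probability $\pi_\alpha$, and the responses are independent given the class. Write $p_{j\alpha}^y=P(Y^j=y\mid\alpha)$ and $\pp_{j\alpha}=(p_{j\alpha}^1,\dots,p_{j\alpha}^{k_j})$. The parameter $(\pp,\pi)$ then gives the response distribution
\begin{equation}\label{LCM}
P(\YY=\yy)=\sum_{\alpha\in\mM}\pi_\alpha\prod_{j=1}^J p_{j\alpha}^{y^j}.
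\end{equation}

In a DCM the classes are attribute profiles $\alpha=(\alpha^1,\dots,\alpha^K)$. Attribute $k$ has $d_k$ levels, so that $M=d_1\cdots d_K$. The $Q$-matrix has entry $q_{jk}=1$ if $\pp_{j\alpha}$ depends on $\alpha^k$, and $q_{jk}=0$ otherwise.

\begin{example}[DINA model, \cite{Junker}]\label{DINA}
Attributes and responses are binary. Item $j$ is answered correctly with probability $1-s_j$ by a subject who has every attribute $k$ with $q_{jk}=1$, and with probability $g_j\ne 1-s_j$ by anyone else.
\end{example}

For a set $I$ of items, let $\YY^I=(Y^j:j\in I)$. The \emph{$T$-matrix} $T_I$ has a row for each response pattern $x$ on $I$, a column for each class $\alpha$, and entries $P(\YY^I=x\mid\alpha)$. We say that $I$ \emph{separates the classes} if the columns of $T_I$ are distinct. By conditional independence, this holds exactly when for all $\alpha\neq\alpha'$ there is an item $j\in I$ with $\pp_{j\alpha}\neq\pp_{j\alpha'}$.

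\subsection{Identifiability of model parameters}

\begin{definition}\label{DefId}
The parameter $(\pp,\pi)$ is identifiable up to class labels if, for every $M$-class parameter $(\tilde\pp,\tilde\pi)$ giving the same distribution \eqref{LCM}, there is a permutation $\lambda$ of $\mM$ such that $\tilde\pi_{\lambda(\alpha)}=\pi_\alpha$ and $\tilde\pp_{j\lambda(\alpha)}=\pp_{j\alpha}$ for all $j$ and $\alpha$.
\end{definition}

All assumptions below concern $(\pp,\pi)$ alone. The competing parameter may have a different $Q$-matrix, need not satisfy a rank condition, and may have empty classes. Competitors with fewer than $M$ classes are thus covered as well.

\section{On the identifiability of diagnostic classification models}\label{SecId}

\subsection{Identifiability of item parameters and the attribute distribution}

We begin with items that have two possible response distributions, as in Example \ref{DINA}. The number of response categories is arbitrary.

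\begin{theorem}\label{ThmTwo}
Suppose that a latent class model satisfies the following conditions.
\begin{enumerate}
\item[A1] There are three disjoint sets of items $I_1,I_2,I_3$, each of which separates the classes.
\item[A2] For each $j\in I_1\cup I_2$, the vector $\pp_{j\alpha}$ takes at most two values as $\alpha$ varies.
\item[A3] Every $\pi_\alpha$ is positive.
\end{enumerate}
Then $(\pp,\pi)$ is identifiable up to class labels.
\end{theorem}

This contains Theorems 1 and 2 of \cite{FLY}. The latter expresses A1 through cumulative probabilities, which is equivalent because these determine $\pp_{j\alpha}$. Corollary 1 of \cite{FLY} also follows; we make explicit the positivity assumption used in its proof there.

\begin{corollary}\label{CorQ}
In a DCM with $K$ binary attributes, suppose that every $\pi_\alpha$ is positive and that $Q$ contains three $K\times K$ identity matrices on disjoint sets of rows. Then $(\pp,\pi)$ is identifiable up to class labels.
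\end{corollary}

We now turn to the main theorem, which places no restriction on the form of the item response functions.

\begin{theorem}\label{ThmGeneral}
Suppose that the items of a latent class model can be partitioned into sets $I_1,I_2,I_3$ so that the following conditions hold.
\begin{enumerate}
\item[B1] The matrices $T_{I_1}$ and $T_{I_2}$ have full column rank.
\item[B2] The set $I_3$ separates the classes.
\item[B3] Every $\pi_\alpha$ is positive.
\end{enumerate}
Then $(\pp,\pi)$ is identifiable up to class labels.
\end{theorem}

Theorem 3 of \cite{FLY} is the special case in which $T_{I_3}$ also has full column rank. For a DCM, condition B1 can be checked one attribute at a time.

\begin{theorem}\label{ThmDCM}
In a DCM, suppose that for each attribute $k$ there are two disjoint sets of items $I_{1,k}$ and $I_{2,k}$, and that the following conditions hold.
\begin{enumerate}
\item[C1] Each item in $I_{l,k}$ has the unit vector $e_k$ as its row of $Q$.
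\item[C2] The $d_k$ conditional distributions of $\YY^{I_{l,k}}$ given $\alpha^k$ are linearly independent, for each $l$ and $k$.
\item[C3] The items outside all of these sets together separate the classes.
\item[C4] Every $\pi_\alpha$ is positive.
\end{enumerate}
Then $(\pp,\pi)$ is identifiable up to class labels.
\end{theorem}

In place of C3, Theorem 4 of \cite{FLY} assumes for each $k$ a third disjoint set $I_{3,k}$ satisfying C1 and C2. This implies C3, since $I_{3,k}$ distinguishes any two profiles that differ in attribute $k$.

\subsection{Identifiability of partial information structure}

The \emph{partial information} of item $j$, as defined in \cite{FLY}, is the partition $S_j^*$ of $\mM$ in which $\alpha$ and $\alpha'$ share a cell exactly when $\pp_{j\alpha}=\pp_{j\alpha'}$. It records which classes the item can tell apart. The following result contains Theorem 5 of \cite{FLY}. As there, the number $M$ of classes is given.

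\begin{theorem}\label{ThmPI}
There is an estimator $(\hat S_1,\dots,\hat S_J)$, based on $n$ independent copies of $\YY$, with the following property. Under the conditions of Theorem \ref{ThmTwo}, \ref{ThmGeneral}, or \ref{ThmDCM}, there is a fixed permutation $\lambda$ of $\mM$ such that, for all sufficiently large $n$,
$$P\big(\hat S_j=\lambda(S_j^*)\ \text{for all } j\big)\ \ge\ 1-n^{-1/2}.$$
\end{theorem}

The proof in \cite{FLY} appeals to asymptotic normality of the maximum likelihood estimator. Ours uses only identifiability, compactness, and Markov's inequality, so response probabilities equal to $0$ or $1$ need no separate treatment. The estimator serves to prove existence and is not meant for computation.

\section{Discussion}\label{SecDis}

The contribution of this paper is the proof, and we do not claim the conditions as new. Uniqueness with two linearly independent factors and one pairwise independent factor goes back to Jennrich and Harshman \cite{Harshman}; see also \cite{Leurgans}. Related conditions for DCMs appear in \cite{Xu, Culpepper}. Our proof of Theorem \ref{ThmGeneral} uses two facts of linear algebra: a matrix of full column rank has a left inverse, and $M$ vectors whose span contains $M$ independent vectors are themselves independent.

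The usual direct proof at this level of generality is spectral. A complete version is Lemma 1 and Corollary 2 of Rhodes \cite{Rhodes}. One shows that two of the competing factor matrices have full rank and the correct column spaces, reduces to square matrices, and divides the slices of the array by an invertible combination of them. One then identifies the simultaneous eigenspaces of the quotients, repeats this for the transposes, and reconciles the orderings and scalings. In our proof the single identity \eqref{compare} does this work. It expresses the same fact as the agreement of eigenvalues in the spectral proof, but it is read off from a marginal distribution.

When all three $T$-matrices have full rank, a case whose ease is noted in \cite{Landsberg}, there is a shorter folklore argument, which is the closest to ours. It shares our first step \eqref{solve}. It goes on to prove that both the $\tilde v_\beta$ and the $\tilde w_\beta$ are independent, and that the right side of \eqref{solve}, as a matrix in $(y,z)$, consequently has rank equal to its number of nonzero coefficients. Since the left side has rank one, a single term survives. One then checks that different classes select different terms and matches the factors. Substituting \eqref{marginal} into \eqref{solve} removes the rank computation and the need for independence of the $\tilde w_\beta$. This is why the shorter proof also has the weaker hypothesis B2.

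Several other ideas should be credited. Kanamori, Hirose, and Yamamoto \cite{Kanamori} study when an affine combination of product distributions equals the product of its marginals, a question of the same kind as that posed by \eqref{solve}. Xu \cite{Xu} avoids Kruskal's theorem by isolating classes with row combinations of a marginal $T$-matrix and comparing probabilities with and without a further item. His five-step argument treats binary responses, with a known $Q$-matrix and monotonicity constraints on both parameters. Our Lemma \ref{LemProd} is the Kronecker product argument of \cite{FLY}, stated once for all the special cases. Finally, the estimator in Theorem \ref{ThmPI} selects the smallest model close to the empirical distribution, a standard device for estimating the order of a mixture \cite{Henna}.

\begin{thebibliography}{99}

\bibitem{Allman} E. S. Allman, C. Matias, and J. A. Rhodes. Identifiability of parameters in latent structure models with many observed variables. \emph{Annals of Statistics}, 37:3099--3132, 2009.

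\bibitem{Anderson} T. W. Anderson. On estimation of parameters in latent structure analysis. \emph{Psychometrika}, 19:1--10, 1954.

\bibitem{BSS} V. Bhargava, L. J. Schulman, and S. Sivan. An algorithmic proof of Kruskal's tensor decomposition theorem. ECCC Report TR26-073, 2026.

\bibitem{BL} A. T. Blomenhofer and B. Lovitz. Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew decompositions. arXiv:2608.21562, 2026.

\bibitem{Culpepper} S. A. Culpepper. An exploratory diagnostic model for ordinal responses with binary attributes: identifiability and estimation. \emph{Psychometrika}, 84:921--940, 2019.

\bibitem{FLY} G. Fang, J. Liu, and Z. Ying. On the identifiability of diagnostic classification models. arXiv:1706.01240, 2017. Theorem numbers refer to this version.

\bibitem{Harshman} R. A. Harshman. Determination and proof of minimum uniqueness conditions for PARAFAC1. \emph{UCLA Working Papers in Phonetics}, 22:111--117, 1972.

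\bibitem{Henna} J. Henna. On estimating of the number of constituents of a finite mixture of continuous distributions. \emph{Annals of the Institute of Statistical Mathematics}, 37:235--240, 1985.

\bibitem{JS} T. Jiang and N. D. Sidiropoulos. Kruskal's permutation lemma and the identification of CANDECOMP/PARAFAC and bilinear models with constant modulus constraints. \emph{IEEE Transactions on Signal Processing}, 52:2625--2636, 2004.

\bibitem{Junker} B. W. Junker and K. Sijtsma. Cognitive assessment models with few assumptions, and connections with nonparametric item response theory. \emph{Applied Psychological Measurement}, 25:258--272, 2001.

\bibitem{Kanamori} T. Kanamori, Y. Hirose, and S. Yamamoto. Identifiability and estimation for unlabeled finite mixtures under marginal independence. arXiv:2606.07914, 2026.

\bibitem{Kruskal} J. B. Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra and its Applications}, 18:95--138, 1977.

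\bibitem{Landsberg} J. M. Landsberg. Kruskal's theorem. arXiv:0902.0543, 2009.

\bibitem{Leurgans} S. E. Leurgans, R. T. Ross, and R. B. Abel. A decomposition for three-way arrays. \emph{SIAM Journal on Matrix Analysis and Applications}, 14:1064--1083, 1993.

\bibitem{LP} B. Lovitz and F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum of Mathematics, Sigma}, 11:e27, 2023.

\bibitem{Rhodes} J. A. Rhodes. A concise proof of Kruskal's theorem on tensor decomposition. \emph{Linear Algebra and its Applications}, 432:1818--1824, 2010. arXiv:0901.1796.

\bibitem{Rupp} A. A. Rupp, J. Templin, and R. A. Henson. \emph{Diagnostic Measurement: Theory, Methods, and Applications}. Guilford Press, 2010.

\bibitem{Xu} G. Xu. Identifiability of restricted latent class models with binary responses. \emph{Annals of Statistics}, 45:675--707, 2017.

\end{thebibliography}

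\appendix
\section{Technical proofs}

We prove the main theorem first, since the other results follow from it.

\bigskip

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
For response patterns $x,y,z$ on $I_1,I_2,I_3$, put
$$u_\alpha(x)=\pi_\alpha P(\YY^{I_1}=x\mid\alpha),\qquad
v_\alpha(y)=P(\YY^{I_2}=y\mid\alpha),\qquad
w_\alpha(z)=P(\YY^{I_3}=z\mid\alpha).$$
Define $\tilde u_\beta,\tilde v_\beta,\tilde w_\beta$, for $\beta\in\mM$, in the same way from a parameter $(\tilde\pp,\tilde\pi)$ with the same response distribution. Thus
\begin{equation}\label{same}
\sum_\alpha u_\alpha(x)\,v_\alpha(y)\,w_\alpha(z)=\sum_\beta \tilde u_\beta(x)\,\tilde v_\beta(y)\,\tilde w_\beta(z).
\end{equation}
By B1 and B3, the matrix with columns $u_\alpha$ has a left inverse $L$. Applying $L$ to \eqref{same} in the variable $x$ gives, with $c_{\alpha\beta}=(L\tilde u_\beta)_\alpha$,
\begin{equation}\label{solve}
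v_\alpha(y)\,w_\alpha(z)=\sum_\beta c_{\alpha\beta}\,\tilde v_\beta(y)\,\tilde w_\beta(z).
\end{equation}
Summing over $z$ gives
\begin{equation}\label{marginal}
v_\alpha(y)=\sum_\beta c_{\alpha\beta}\,\tilde v_\beta(y).
\end{equation}
The span of the $M$ vectors $\tilde v_\beta$ therefore contains the $M$ independent vectors $v_\alpha$, so the $\tilde v_\beta$ are independent. Substitute \eqref{marginal} into the left side of \eqref{solve} and compare the coefficients of $\tilde v_\beta$:
\begin{equation}\label{compare}
c_{\alpha\beta}\,w_\alpha=c_{\alpha\beta}\,\tilde w_\beta\qquad\text{for all }\alpha,\beta.
\end{equation}
The $w_\alpha$ are distinct by B2, so each column of the square matrix $(c_{\alpha\beta})$ has at most one nonzero entry. Each row sums to one, by \eqref{marginal} summed over $y$. Hence $(c_{\alpha\beta})$ is a permutation matrix, and we relabel the classes $\beta$ to make it the identity.

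Now \eqref{marginal} and \eqref{compare} say that $\tilde v_\alpha=v_\alpha$ and $\tilde w_\alpha=w_\alpha$. Summing \eqref{same} over $z$ and comparing the coefficients of $v_\alpha$ gives $\tilde u_\alpha=u_\alpha$. Finally, $\pi_\alpha=\sum_x u_\alpha(x)$, and each $\pp_{j\alpha}$ is a marginal of $u_\alpha/\pi_\alpha$, $v_\alpha$, or $w_\alpha$. So the two parameters agree.
\end{proof}

For the special cases, call a set $I$ of items \emph{free} if the columns of $T_I$ are linearly independent once repetitions are deleted. If $I$ is free and separates the classes, then $T_I$ has full column rank.

\begin{lemma}\label{LemProd}
A union of disjoint free sets is free.
\end{lemma}

\begin{proof}
It suffices to treat two sets $I$ and $I'$. Let $f_r$ and $g_s$ run through the distinct columns of $T_I$ and $T_{I'}$, respectively. Every column of $T_{I\cup I'}$ is one of the products $f_r(x)g_s(y)$, so it is enough to show that these are independent. Suppose that $\sum_{r,s}a_{rs}f_r(x)g_s(y)=0$ for all $x,y$. Independence of the $f_r$ gives $\sum_s a_{rs}g_s=0$ for each $r$, and independence of the $g_s$ then gives $a_{rs}=0$.
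\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTwo}]
Two distinct probability vectors are not proportional, so by A2 each single item of $I_1\cup I_2$ forms a free set. By Lemma \ref{LemProd} and A1, $T_{I_1}$ and $T_{I_2}$ have full column rank. Add all remaining items to $I_3$, which still separates the classes, and apply Theorem \ref{ThmGeneral}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorQ}]
An item whose row of $Q$ is $e_k$ has exactly two response distributions, one for each value of $\alpha^k$. The three identity matrices therefore give sets of items satisfying A1 and A2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDCM}]
The sets $I_{l,k}$ are pairwise disjoint, since items attached to different attributes have different rows of $Q$. By C1 and C2, each $I_{l,k}$ is free and distinguishes any two profiles that differ in attribute $k$. For $l=1,2$, the set $I_l=\bigcup_k I_{l,k}$ thus separates the classes, and it is free by Lemma \ref{LemProd}. Apply Theorem \ref{ThmGeneral}, with $I_3$ consisting of the remaining items.
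\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPI}]
Call a list $S=(S_1,\dots,S_J)$ of partitions of $\mM$ a \emph{structure}. Order the finitely many structures by increasing total number of cells, breaking ties in a fixed way. Let $\mF_S$ be the set of distributions \eqref{LCM} given by parameters for which, for every $j$, the vector $\pp_{j\alpha}$ is constant on each cell of $S_j$. Empty classes are allowed, so $\mF_S$ is a continuous image of a compact set and is closed. Let $\hat P_n$ be the empirical distribution of the responses. Define $\hat S$ to be the first structure for which $\mF_S$ is within Euclidean distance $n^{-1/4}$ of $\hat P_n$, or the last structure if there is none.

Let $P_0$ be the true response distribution. By identifiability, $P_0\in\mF_S$ if and only if there is a permutation $\lambda$ such that $S_j$ refines $\lambda(S_j^*)$ for every $j$. A proper refinement has more cells. Hence the first structure $S^0$ with $P_0\in\mF_{S^0}$ equals $(\lambda(S_1^*),\dots,\lambda(S_J^*))$ for some $\lambda$, which does not depend on $n$ or on the data.

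Choose $\delta>0$ so that $\mF_S$ has distance at least $\delta$ from $P_0$ for each of the finitely many structures $S$ preceding $S^0$. Once $2n^{-1/4}<\delta$, the triangle inequality shows that $\hat S=S^0$ whenever $\|\hat P_n-P_0\|\le n^{-1/4}$. Since
$$E\|\hat P_n-P_0\|^2=\frac1n\sum_{\yy}P_0(\yy)\{1-P_0(\yy)\}\le\frac1n,$$
Markov's inequality shows that this event has probability at least $1-n^{-1/2}$.
\end{proof}

\end{document}
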